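\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\def\rn{{\mathbb R^n}}
\def\zz{{\mathbb Z}}
\def\cs{{\mathcal S}}
\def\cm{{\mathcal M}}
\def\fz{\infty}
\def\az{\alpha}
\def\lz{\lambda}
\def\vz{\varphi}
\def\ls{\lesssim}
\def\wh{\widehat}
\def\lv{{L^{p(\cdot)}}}
\def\wlv{{W\!L^{p(\cdot)}}}
\def\hv{{H^{p(\cdot)}}}
\def\whv{{W\!H^{p(\cdot)}}}
\def\wl{{W\!L^p}}
\def\whp{{W\!H^p}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A One-Function Test for Operators on Hardy Spaces\\ and Its Applications
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B30; Secondary 42B15, 42B20, 42B25, 42B08, 46E30.
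\endgraf {\it Key words and phrases.} Hardy space, weak Hardy space, variable exponent, maximal multiplier, summability, homogeneous singular integral.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}
\begin{center}
\begin{minipage}{13.5cm}
{\small {\bf Abstract}\quad
Let $p\in(0,1)$, and let $T$ be any bounded sublinear operator on $L^2(\rn)$ that commutes with translations and dilations. We prove that $T$ maps $H^p(\rn)$ to $L^p(\rn)$, or to weak $L^p(\rn)$, if and only if $T\psi$ lies in the target space, where $\psi$ is one fixed band-limited function. No regularity of a kernel is assumed. For every globally log-H\"older continuous $p(\cdot):\rn\to(0,1]$ other than $p(\cdot)\equiv1$, the strong and the weak type bounds on $H^{p(\cdot)}(\rn)$ are characterized by testing on the translates and dilates of $\psi$. The criterion is false for $p=1$ and for discrete groups of dilations. As applications, for $p\in(0,1)$, we determine the non-smooth kernels for which the Fefferman--Stein maximal characterization of $H^p(\rn)$ holds, the summability kernels that give almost everywhere convergence on $H^p(\rn)$, and the homogeneous singular integrals that map $H^p(\rn)$ to $H^p(\rn)$ or to weak $H^p(\rn)$.}
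\end{minipage}
\end{center}

\section{Introduction}

This article gives a necessary and sufficient condition for a translation and dilation invariant operator to be of strong or weak type on a Hardy space with exponent below $1$. Many operators of real-variable harmonic analysis have these two symmetries: maximal functions, Littlewood--Paley functions, homogeneous singular integrals and their maximal truncations. Typically such an operator maps $H^p$ to $L^p$ above a critical index and is only of weak type at that index. For instance, Stein, Taibleson and Weiss \cite{stw} proved that the maximal Bochner--Riesz operator of order $n/p-(n+1)/2$ maps $H^p$ to the weak Lebesgue space $\wl$ when $p\in(0,1)$. Liu \cite{liu} proved that convolutional Calder\'on--Zygmund operators of regularity $\delta$ map $H^{n/(n+\delta)}$ into the corresponding weak Hardy space of \cite{frs,fso}.

Variable Hardy spaces $\hv$ were introduced by Nakai and Sawano \cite{ns} and by Cruz-Uribe and Wang \cite{cw}. In order to reach critical cases in this setting, Yan, Yang, Yuan and Zhuo \cite{yyyz} developed the weak spaces $\whv$, extended Liu's theorem to them, and proposed the endpoint boundedness of further operators as a direction of study. See \cite{zyy} for the subsequent interpolation theory and \cite{tz} for Bochner--Riesz means.

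These boundedness results start from pointwise estimates of a kernel, which are sufficient but not necessary. The multiplier theorems of Calder\'on and Torchinsky \cite{ct}, Taibleson and Weiss \cite{tw} and Baernstein and Sawyer \cite{bs} also give sufficient conditions; partial converses are due to Daly \cite{daly} and, for homogeneous multipliers on $H^1(\mathbb R^2)$, to Daly and Phillips \cite{dp}. A related question, going back to Fefferman and Stein \cite{fs} and Weiss \cite{weiss}, is which non-smooth kernels may be used in the maximal definition of Hardy spaces. For $p=1$, Uchiyama and Wilson \cite{uw} showed that the space defined by such a kernel can be non-trivial and still differ from $H^1$, and Dymowski, Preisner and Sikora \cite{dps} recently gave new sufficient conditions. Characterizations by a single kernel are known for \emph{radial} multipliers on $L^p$, in certain ranges of $p>1$, through the work of Garrig\'os and Seeger \cite{gs}, Heo, Nazarov and Seeger \cite{hns} and J.~Kim \cite{jkim}.

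We show that for $p<1$ one criterion covers all operators with the two symmetries, with no radiality. Fix a Schwartz function $\psi$ whose Fourier transform has compact support away from the origin and does not vanish identically on any ray. If $T$ is sublinear, bounded on $L^2$ and commutes with translations and dilations, then
\begin{equation}\label{main}
T:H^p\to L^p\iff T\psi\in L^p,\qquad\quad
T:H^p\to \wl\iff T\psi\in \wl .
\end{equation}

The sections have the following contents.

In Section \ref{s2}, we collect known facts about variable spaces and define the class of operators.

In Section \ref{s3}, we prove \eqref{main} (Theorem \ref{t-const}). We also show that $T\psi\in L^p$ characterizes the boundedness from $\whp$ to $\wl$, and that boundedness on some $L^q$ is necessary. The difficulty is that an atom is made of about $2^{jn}$ copies of $\psi$ at \emph{every} scale $2^{-j}$. The $p$-triangle inequality bounds the contribution of each scale by a constant, and the sum over $j$ diverges. The usual remedy is to assume extra decay, which is not available under a necessary condition. Our observation is that invariance under all dilations forces a large value of $T\psi$ at $x$ to persist along the segment from $x$ to $2x$. This yields a reverse H\"older inequality with a power gain (Lemma \ref{l-rh}), and the sum over scales becomes geometric. The gain disappears at $p=1$ and for discrete dilations, and in both cases the theorem is false (Remark \ref{r-sharp}).

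In Section \ref{s4}, we treat variable exponents. Theorem \ref{t-var} covers all log-H\"older exponents with values in $(0,1]$ except $p(\cdot)\equiv1$. For rotation invariant operators, Theorem \ref{t-rad} allows any finite $p_+$ and gives a condition that involves $p_-$ only.

Sections \ref{s5}--\ref{s7} contain applications. Theorem \ref{t-fs} identifies the kernels in $L^1\cap L^2$ whose non-tangential and radial maximal functions both characterize $H^p$; the compactly supported ones are those in the Besov space $B^{n(1/p-1)}_{\fz,p}$. Theorem \ref{t-ae} shows that a summability method either passes the weak test and converges almost everywhere on $H^p$, or diverges almost everywhere for a generic element of $H^p$. As a consequence, the Stein--Taibleson--Weiss theorem holds for every smooth star-shaped domain. Theorem \ref{t-hom} characterizes the homogeneous singular integrals that map $H^p$ to $H^p$ or to $\whp$.

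We close with some notation. All function spaces are over $\rn$. We write $A\ls B$ if $A\le CB$ for an inessential constant $C$, and $A\sim B$ if $A\ls B\ls A$. For a ball $B=B(x_B,r_B)$, a function $g$ and $t>0$, we put $tB:=B(x_B,tr_B)$,
$$g_t(x):=t^{-n}g(x/t)\quad\text{and}\quad g^B(x):=g\big((x-x_B)/r_B\big).$$
The Hardy--Littlewood maximal operator is $\cm$, and $\cm_rg:=[\cm(|g|^r)]^{1/r}$. The operator with Fourier multiplier $m$ is $m(D)$. The space $\cs_0$ consists of the $g\in\cs$ with $\wh g\in C_c^\fz(\rn\setminus\{0\})$.

\section{Preliminaries}\label{s2}

We first fix the spaces and then the operators.

\subsection{Variable Lebesgue spaces and Hardy spaces}

Let $p(\cdot):\rn\to(0,\fz)$ have infimum $p_->0$ and supremum $p_+<\fz$. We write $p(\cdot)\in C^{\log}$ if, for some number $p_\fz$ and all $x,y$,
$$|p(x)-p(y)|\ls\frac1{\log(e+1/|x-y|)},\qquad |p(x)-p_\fz|\ls\frac1{\log(e+|x|)}.$$
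The quasi-norms of $\lv$ and $\wlv$ are determined by
$$\|u\|_\lv\le1\iff\int|u|^{p(x)}dx\le1,\qquad
\|u\|_\wlv\le1\iff\sup_{\az>0}\int_{\{|u|>\az\}}\az^{p(x)}dx\le1 .$$
The letter $Y$ stands for $\lv$ (the \emph{strong case}) or $\wlv$ (the \emph{weak case}). We always put $p:=p_-$, and we let $Y_0$ be $L^p$ or $\wl$ accordingly.

\begin{lem}\label{l-known}
Let $p(\cdot)\in C^{\log}$ and $p<1$. Let $B_i$ be balls and $c_i\ge0$.
\begin{enumerate}
\item[{\rm(i)}] $\cm_{p/2}$ is bounded on $Y$.
\item[{\rm(ii)}] For $\beta\ge1$, $\|\sum c_i\chi_{\beta B_i}\|_{L^{p(\cdot)/p}}\ls\beta^n\|\sum c_i\chi_{B_i}\|_{L^{p(\cdot)/p}}$. In particular, $\|\chi_{\beta B}\|_\lv\ls\beta^{n/p}\|\chi_B\|_\lv$.
\item[{\rm(iii)}] $\|\sum c_i(\cm\chi_{B_i})^{1/p}\|_\wlv\ls\|\sum c_i\chi_{B_i}\|_\lv$.
\item[{\rm(iv)}] If $q\in(\max\{1,p_+\},\fz]$, $u_i$ is supported in $B_i$ and $\|u_i\|_{L^q}\le|B_i|^{1/q}$, then $\|\sum c_i|u_i|^p\|_{L^{p(\cdot)/p}}\ls\|\sum c_i\chi_{B_i}\|_{L^{p(\cdot)/p}}$.
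\end{enumerate}
\end{lem}

For (i), (iii) and (iv), see, respectively, \cite[Remark 2.2 and Corollary 3.3]{yyyz}, \cite[Proposition 7.8]{yyyz} and Sawano's lemma \cite[Lemma 4.1]{saw}. Part (ii) follows by duality from $\int_{\beta B}|g|\le\beta^n\int_B\cm g$, because $\cm$ is bounded on the associate space of $L^{p(\cdot)/p}$ \cite[Theorem 3.16]{cf}.

Fix an integer $d\ge n/p$, and let $f^*$ be the radial grand maximal function of $f\in\cs'$, of a large order $N$ depending on $n$, $p$ and $d$. Then $\|f\|_\hv:=\|f^*\|_\lv$ and $\|f\|_\whv:=\|f^*\|_\wlv$. For a kernel $K$ and $A>0$, let
$$K^+f(x):=\sup_{t>0}|K_t*f(x)|,\qquad K_A^\triangledown f(x):=\sup_{t>0,\ |y-x|<At}|K_t*f(y)|,\qquad K^\triangledown:=K_1^\triangledown.$$
If $\phi\in\cs$ and $\int\phi=1$, then
\begin{equation}\label{e-max}
f^*\ls\cm_{p/2}(\phi^\triangledown f)\quad\text{and}\quad\|f^*\|_Y\sim\|\phi^+f\|_Y;
\end{equation}
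see \cite{ns} and \cite[Theorem 3.7 and its proof]{yyyz}. For $g\in\cs_0$, one has $g^*(x)\ls(1+|x|)^{-N}$.

An \emph{atom on a ball $B$} is here a function $a$ with $|a|\le\chi_B$ whose moments of order at most $d$ vanish. We use the classical atomic construction in the following form; see \cite[Chapter 3]{fos}, \cite[Chapter III, \S2]{st93} and \cite[Section 4]{ns}.

\begin{lem}\label{l-atom}
Every $f\in L^2$ can be written as $f=C\sum_{k\in\zz}\sum_i2^ka_{k,i}$, with convergence in $L^2$, where $a_{k,i}$ is an atom on a ball $B_{k,i}$ and $\sum_i\chi_{B_{k,i}}\le C\chi_{\{f^*>2^k\}}$. The constant $C$ does not depend on $f$ or $k$.
\end{lem}

The next lemma adapts the summation lemma of \cite{stw} to variable exponents.

\begin{lem}\label{l-sum}
Let $p_+\le1$, $0<\rho<s\le1$, and let $E\subset\{x:p(x)\ge\rho\}$ be measurable. Let $u,u_i\ge0$.
\begin{enumerate}
\item[{\rm(i)}] If $0<c\le1\le A$ and $\|u\chi_E\|_\wlv\le Ac$, then, for all $\az>0$,
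$$\int_{E\cap\{u>c\az\}}\az^{p(x)}\min\{1,u/\az\}^s\,dx\ls Ac^\rho.$$
\item[{\rm(ii)}] $\|\chi_E(\sum_iu_i^s)^{1/s}\|_Y^\rho\ls\sum_i\|u_i\|_Y^\rho$.
\end{enumerate}
The constants depend only on $p_-$ and on a lower bound for $s-\rho$.
\end{lem}

\begin{proof}
If $k\ge0$ and $2^kc<2$, then $(2^kc)^{p(x)}\le2(2^kc)^\rho$ on $E$, and hence
$$\int_{E\cap\{u>2^{-k}\az\}}\az^{p(x)}dx\le2(2^kc)^\rho\int_{E\cap\{u>2^{-k}\az\}}\Big(\frac{2^{-k}\az}c\Big)^{p(x)}dx\le2A(2^kc)^\rho.$$
Multiplying by $2^{(1-k)s}$ and summing over these $k$ gives (i).

In the strong case, (ii) follows from $\ell^\rho\subset\ell^s$ and the triangle inequality in $L^{p(\cdot)/\rho}(E)$. In the weak case, let $c_i:=\|u_i\|_Y$ and assume that $\sum c_i^\rho=1$, so that $\sum c_i^s\le1$. Wherever $\sum u_i^s>2\az^s$, we have $\sum_i\chi_{\{u_i>c_i\az\}}\min\{1,u_i/\az\}^s\ge1$. By (i), the integral of $\az^{p(x)}$ over this part of $E$ is $\ls1$.
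\end{proof}

\subsection{Invariant operators}

\begin{defn}
Let $\mathfrak M\subset L^\fz$ be a non-empty family such that $m(t\,\cdot)\in\mathfrak M$ for all $m\in\mathfrak M$ and $t>0$. The associated \emph{invariant operator} is
$$Tf:=\sup_{m\in\mathfrak M}|m(D)f|,\qquad f\in L^2.$$
We say that $T$ \emph{maps $X$ to $Z$} if $\|Tf\|_Z\ls\|f\|_X$ for all $f\in L^2\cap X$, and we write $\|T\|_q$ for the best constant when $X=Z=L^q$. A \emph{test function} is a $\psi\in\cs_0$ such that $\wh\psi$ does not vanish identically on any ray from the origin.
\end{defn}

The supremum is the least almost everywhere upper bound, with values in $[0,\fz]$. When all $m(D)f$ are continuous, we use the pointwise supremum. If $f=\sum f_i$ in $L^2$, $g\in\cs$ and $h\in L^2$, then
\begin{equation}\label{e-basic}
T(f^B)=(Tf)^B,\qquad Tf\le\sum Tf_i,\qquad T(g*h)\le Tg*|h|.
\end{equation}
Since every norm is a supremum of linear functionals, maximal functions, square functions and variation operators built from the dilates of an integrable kernel are invariant operators. In fact, the definition involves no loss of generality.

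\begin{lem}
If $S$ is a bounded sublinear operator on $L^2$ commuting with translations and dilations, then $f\mapsto|Sf|$ is an invariant operator.
\end{lem}

\begin{proof}
Let $f\in\cs_0$, and choose $g\in\cs$ with $f=f*g$. Approximation by Riemann sums gives $|Sf|\le|f|*|Sg|\le\|f\|_{L^2}\|Sg\|_{L^2}$. Applying this to $f(\cdot+y)-f$ shows that $|Sf|$ has a uniformly continuous representative. Thus $f\mapsto|Sf|(0)$ is a seminorm on $\cs_0$. By the Hahn--Banach theorem, it is the supremum of $|\ell(f)|$ over the linear functionals $\ell$ that it dominates. For each such $\ell$, the function $x\mapsto\ell(f(\cdot+x))$ is continuous and bounded by $|Sf|$, so it equals $m(D)f$ for some $m\in L^\fz$ independent of $f$. Let $\mathfrak M$ consist of all $m$ with $|m(D)f|\le|Sf|$ for every $f\in L^2$. This family is dilation invariant, and $Tf=|Sf|$ on $\cs_0$, hence on $L^2$ by continuity.
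\end{proof}

\section{Boundedness of invariant operators on $H^p$}\label{s3}

In this section the exponent is constant. From now on, $\psi$ is an arbitrary fixed test function.

\begin{thm}\label{t-const}
Let $p\in(0,1)$ and let $T$ be an invariant operator.
\begin{enumerate}
\item[{\rm(i)}] $T$ maps $H^p$ to $\wl$ if and only if $T\psi\in\wl$ and $\|T\|_q<\fz$ for some $q\in(1,\fz]$.
\item[{\rm(ii)}] $T$ maps $H^p$ to $L^p$ if and only if $T\psi\in L^p$ and $\|T\|_q<\fz$ for some $q\in(1,\fz]$.
\item[{\rm(iii)}] $T$ maps $\whp$ to $\wl$ if and only if it maps $H^p$ to $L^p$.
\end{enumerate}
Moreover, for $Y\in\{L^p,\wl\}$, with $C$ depending only on $n$, $p$ and $\psi$,
\begin{equation}\label{e-quant}
\|Tf\|_Y\le C\big(\|T\psi\|_Y+\|T\|_q\big)\|f\|_{H^p}.
\end{equation}
\end{thm}

\begin{rem}\label{r-sharp}
None of the hypotheses can be dropped. Take $\kappa\in\cs_0$ with $\wh\kappa$ supported in $\{1/4<|\xi|<4\}$ and equal to $1$ on $\{1/2\le|\xi|\le2\}$. Take $\beta\in\cs\setminus\{0\}$ with $\wh\beta$ supported in $B(0,1)$, and let $f_J(x):=\beta(x)\sum_{j=1}^Je^{2\pi i8^jx_1}$. By the Littlewood--Paley characterization, $\|f_J\|_{H^p}\ls\sqrt J$ for $p\le1$.
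\begin{enumerate}
\item[(i)] \emph{The exponent $p=1$.} Let $T_Jf(x)$ be the supremum over $t>0$ of the mean of $|\kappa_t*f|$ on $B(x,8^Jt)$. Since $\kappa_t*\psi=0$ unless $t\sim1$, we have $\|T_J\|_\fz+\|T_J\psi\|_{L^1}\ls1$. Taking $t=8^{-j}$, $1\le j\le J$, gives $T_Jf_J\gtrsim8^{-(J-j)n}$ on $B(0,8^{J-j}/2)$, so $\|T_Jf_J\|_{L^1}\gtrsim J$. Thus $T:=\sup_{k\ge1}2^{-k}T_{8^k}$ is bounded on $L^\fz$ and $T\psi\in L^1$, but $T$ does not map $H^1$ to $L^1$. The weak test also fails at $p=1$: for $n\ge2$, the maximal Bochner--Riesz operator of order $(n-1)/2$ is bounded on $L^2$ and passes it, but does not map $H^1$ to $W\!L^1$ \cite{st83}.

\item[(ii)] \emph{Discrete dilations.} Let $m_J(\xi):=\sum_{j\in\zz}\wh\kappa(8^{-j}\xi)e^{-2\pi i8^{2J-j}\xi_1}$. Then $m_J(8\,\cdot)=m_J$ and $\|m_J\|_{L^\fz}+\|m_J(D)\psi\|_{L^p}\ls1$. For large $J$, the function $m_J(D)f_J$ consists of $J$ distant bumps, so its $\wl$ quasi-norm is $\gtrsim J^{1/p}$. Hence $\sup_{k\ge1}2^{-k}|m_{8^k}(D)f|$ is bounded on $L^2$ and passes the strong test, but does not map $H^p$ to $\wl$.

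\item[(iii)] \emph{The $L^q$ bound.} It does not follow from the test. Christ, Grafakos, Honz\'ik and Seeger \cite{cghs} constructed a Mikhlin multiplier whose maximal operator is unbounded on $L^q$ for $1<q<\fz$. For the maximal operators of an integrable kernel, however, the bound with $q=\fz$ is trivial.
\end{enumerate}
\end{rem}

\subsection{A reverse H\"older inequality}\label{s31}

Nothing in this subsection uses an $L^q$ bound for $T$. Put
$$\Psi(x):=\sup_{y\in\rn}\frac{T\psi(x-y)}{(1+|y|)^{2n/p}}.$$
Peetre's inequality \cite{pee} states that $|u(x-y)|\ls(1+|y|)^{n/r}\cm_ru(x)$ for bounded $u$ with spectrum in a fixed compact set. Applying it to each $u=m(D)\psi$ gives
\begin{equation}\label{e-peetre}
\Psi\ls\cm_{p/2}(T\psi).
\end{equation}

\begin{lem}\label{l-rh}
Let $g\in\cs_0$. There are finitely many $t_i>0$, depending only on $g$ and $\psi$, such that $W:=\sum_i\Psi(t_i\,\cdot)$ satisfies
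\begin{equation}\label{e-ray}
Tg(x)\ls W(\lz x)\qquad\text{for all }x\in\rn,\ \lz\in[1,2].
\end{equation}
Moreover, if $s\in(0,1)$, $R\ge1$ and $|z|\ge2R$, then
\begin{equation}\label{e-rh}
\sup_{B(z,R)}(Tg)^s\ls\frac1R\int_{B(z,3R)}W^s,\qquad
\Big(\int_{B(z,R)}Tg\Big)^s\ls\frac1{R^{1-s}}\int_{B(z,3R)}W^s.
\end{equation}
The constants do not depend on $T$.
\end{lem}

\begin{proof}
The functions $g(\cdot/\lz)$, $\lz\in[1,2]$, form a bounded subset of $\cs$ and have spectra in one compact set $\Sigma\subset\rn\setminus\{0\}$. By compactness, there are finitely many $t_i$ such that the Fourier transforms of the $\psi(t_i\,\cdot)$ have no common zero on $\Sigma$. Hence $g(\cdot/\lz)=\sum_ih_{i,\lz}*\psi(t_i\,\cdot)$, with the $h_{i,\lz}$ bounded in $\cs$. By \eqref{e-basic}, $T[g(\cdot/\lz)]\ls W$. Since $Tg(x)=T[g(\cdot/\lz)](\lz x)$, this proves \eqref{e-ray}.

By its definition, $W$ varies slowly:
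\begin{equation}\label{e-slow}
W(x+y)\ls(1+|y|)^{2n/p}W(x).
\end{equation}
Let $y\in B(z,R)$. Since $|y|\ge R$, each point of the segment $\{y+\tau y/|y|:0\le\tau\le R\}$ has the form $\lz y$ with $\lz\in[1,2]$. By \eqref{e-ray} and \eqref{e-slow}, $Tg(y)\ls W$ on the unit neighborhood of this segment. That neighborhood lies in $B(z,3R)$ and has measure $\gtrsim R$. This gives the first inequality in \eqref{e-rh}. With $I:=\int_{B(z,3R)}W^s$, it follows that
$$\int_{B(z,R)}Tg\le\sup_{B(z,R)}(Tg)^{1-s}\int_{B(z,R)}(Tg)^s\ls(I/R)^{(1-s)/s}I,$$
which is the second inequality.
\end{proof}

Suppose that $T\psi\in\wl$. Then $W\in\wl$ by \eqref{e-peetre}, and $W$ is bounded by \eqref{e-slow}. So $W\in L^s$ for all $s>p$. Take one $s\in(\max\{p,1/2\},1)$ and put $\delta:=1/s-1\in(0,1)$. The first inequality in \eqref{e-rh}, with $R=|z|/2$, and the fact that $Tg\in L^s\cap L^\fz$ show that, for each $g\in\cs_0$,
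\begin{equation}\label{e-tail}
Tg(x)\ls(1+|x|)^{-1-\delta}\quad\text{and}\quad\int_{|y|>R}Tg\ls(1+R)^{-\delta}\quad(R\ge0).
\end{equation}

We now pass to atoms. Choose $\zeta\in\cs_0$ with spectrum in $\{1/2\le|\xi|\le2\}$ and $\sum_{j\in\zz}\wh\zeta(2^j\xi)=1$ for $\xi\ne0$. Choose $\theta\in C_c^\fz(B(0,1))$ with $\wh\theta\ne0$ on $\{|\xi|\le2\}$. Then $\zeta=\eta*\theta$ for some $\eta\in\cs_0$. Let $U:=T\eta$, and from now on let $W$ be the function of Lemma \ref{l-rh} for $g=\eta$. Define $F(x):=0$ for $|x|<4$, and
\begin{equation}\label{e-F}
F(x):=\sum_{j\ge0}\int_{B(2^jx,2^{j+1})}U+\sum_{j\ge1}2^{-j(n+d+1)}\int_{B(2^{-j}x,2)}U\qquad\text{for }|x|\ge4.
\end{equation}

\begin{prop}\label{p-far}
Let $B$ be a ball.
\begin{enumerate}
\item[{\rm(i)}] For every atom $a$ on $B$, $Ta\ls F^B$ almost everywhere outside $4B$.
\item[{\rm(ii)}] For $j\ge0$, there is a family $\mathcal B_j$ of at most $C2^{jn}$ balls of radius $2^{-j}r_B$, contained in $7B$, such that, for every $s\in(0,1)$,
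$$(F^B)^s\ls\sum_{j\ge0}2^{-j(1-s)}\sum_{B'\in\mathcal B_j}(W^{B'})^s+\sum_{j\ge1}2^{-j(n+d+1)s}(W^{2^jB})^s.$$
\item[{\rm(iii)}] If $T\psi\in\wl$, then $F$ is bounded and $\int_{|x|>R}F\ls R^{-\delta}$ for $R\ge4$.
\end{enumerate}
The constants in {\rm(i)} and {\rm(ii)} do not depend on $T$.
\end{prop}

\begin{proof}
We may assume that $B=B(0,1)$. We have $a=\sum_{t\in2^\zz}\eta_t*\theta_t*a$ in $L^2$, so $Ta\le\sum_tU_t*|\theta_t*a|$. For $t\le1$, $|\theta_t*a|\ls\chi_{B(0,2)}$. For $t>1$, the vanishing moments give $|\theta_t*a|\ls t^{-n-d-1}\chi_{B(0,2t)}$. This proves (i).

For $|x|\ge4$, apply \eqref{e-rh} with $z=2^jx$ and $R=2^{j+1}$. Together with \eqref{e-slow}, this gives
$$\Big(\int_{B(2^jx,2^{j+1})}U\Big)^s\ls2^{-j(1-s)}\sum_{\nu\in\zz^n,\ |\nu|<6\cdot2^j}W(2^jx-\nu)^s.$$
Also, $\int_{B(2^{-j}x,2)}U\ls W(2^{-j}x)$. So (ii) holds with the balls $B(2^{-j}\nu,2^{-j})$.

The ball $B(2^jx,2^{j+1})$ lies in $\{2^{j-1}|x|\le|y|\le2^{j+1}|x|\}$, so $F\ls\|U\|_{L^1}$. By Fubini's theorem and \eqref{e-tail},
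$$\int_{|x|>R}F\ls\sum_{j\ge0}\int_{|y|>2^{j-1}R}U+\sum_{j\ge1}2^{-j(d+1)}\int_{|y|>2^{-j}R-2}U\ls R^{-\delta}.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{t-const}}

The necessity of an $L^q$ bound comes from a sharp function estimate.

\begin{lem}\label{l-Lq}
If $p\in(0,1)$ and an invariant operator $T$ maps $H^p$ to $\wl$, then $\|T\|_q<\fz$ for all sufficiently large finite $q$.
\end{lem}

\begin{proof}
Since $T\psi\in\wl$, \eqref{e-tail} holds. Fix $\rho\ge2$ so large that $\epsilon:=\delta/\rho'-n/\rho>0$. Let $f,g\in\cs_0$, $B:=B(0,1)$, $z\in B$ and $\Lambda:=\cm_\rho f(0)$. For $k\ge0$, the $L^{\rho'}$ norm of $Tg$ on $\{|y|\ge2^k\}$ is $\ls2^{-k\delta/\rho'}$. H\"older's inequality on dyadic annuli therefore gives
\begin{equation}\label{e-hold}
\int_{|y|\ge2^k}Tg(y)|f(z-ty)|\,dy\ls2^{-k\epsilon}\Lambda\qquad\text{if }k\ge0\text{ and }2^kt\ge1.
\end{equation}
As $Tg$ is bounded, also $(Tg)_t*|f|(z)\ls\Lambda$ for $t\ge1$.

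Define $\Phi\in\cs$ by $\wh\Phi:=1-\sum_{j\ge0}\wh\zeta(2^{-j}\cdot)$. Let $f_1:=f\chi_{2B}$, $f_2:=f-f_1$ and $h_i:=f_i-\Phi*f_i$, so that $f=\Phi*f+h_1+h_2$. On $B$,
$$T(\partial_l\Phi*f)\le\sum_{j\ge1}2^{-j}(T\partial_l\zeta)_{2^j}*|f|\ls\Lambda\qquad(1\le l\le n),$$
so $T(\Phi*f)$ differs there from $c:=T(\Phi*f)(0)$ by at most $C\Lambda$. By \eqref{e-hold} with $k=j$, $Th_2\le\sum_{j\ge0}(T\zeta)_{2^{-j}}*|f_2|\ls\Lambda$ on $B$. All moments of $h_1$ vanish and $\|(1+|\cdot|)^Nh_1\|_{L^2}\ls\Lambda$, so $\|h_1\|_{H^p}\ls\Lambda$ by the molecular estimate \cite{tw}. The hypothesis and Kolmogorov's inequality now give
$$\int_B\big|(Tf)^{p/2}-c^{p/2}\big|\ls\Lambda^{p/2}.$$
By invariance, the sharp maximal function of $(Tf)^{p/2}$ is $\ls(\cm_\rho f)^{p/2}$. Since $Tf\in L^1\cap L^\fz$, the Fefferman--Stein inequality \cite{fs} yields $\|Tf\|_{L^q}\ls\|f\|_{L^q}$ for $q\in(\rho,\fz)$. Finally, $\cs_0$ is dense in $L^2\cap L^q$, and the bound extends by \eqref{e-basic}.
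\end{proof}

\begin{proof}[Proof of Theorem \ref{t-const}]
The necessity in (i) and (ii) follows from $\psi\in H^p$ and Lemma \ref{l-Lq}. For the sufficiency, fix $s\in(p,1)$. By Proposition \ref{p-far}(ii), Lemma \ref{l-sum}(ii) with $\rho=p$, and \eqref{e-peetre},
$$\|F\|_Y^p\ls\|W\|_Y^p\Big[\sum_{j\ge0}2^{-j(1/s-1)p}\,2^{jn}\,2^{-jn}+\sum_{j\ge1}2^{-j(n+d+1)p}\,2^{jn}\Big]\ls\|T\psi\|_Y^p.$$
For an atom $a$ on $B$, H\"older's inequality gives
\begin{equation}\label{e-near}
\int_{4B}Ta\ls\|T\|_q|B|.
\end{equation}
With Proposition \ref{p-far}(i), we obtain $\|Ta\|_Y^p\ls(\|T\psi\|_Y+\|T\|_q)^p|B|$. Now \eqref{e-quant} follows from Lemmas \ref{l-atom} and \ref{l-sum}(ii), because $\sum_{k,i}2^{kp}|B_{k,i}|\ls\|f\|_{H^p}^p$.

We turn to (iii). For $G\ge0$ and $\az>0$, summing a geometric series gives
\begin{equation}\label{e-geo}
\sum_{k\in\zz}2^{-kp}\int\min\{1,2^kG/\az\}\ls\az^{-p}\int G^p.
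\end{equation}
Suppose that $T$ maps $H^p$ to $L^p$, so that $G:=F+\chi_{B(0,1)}\in L^p$. By Proposition \ref{p-far}(i) and \eqref{e-near}, $\int\min\{1,\tau Ta\}\ls|B|\int\min\{1,\tau G\}$ for all $\tau>0$. If $\|f\|_\whp\le1$, then $\sum_i|B_{k,i}|\ls2^{-kp}$ in Lemma \ref{l-atom}. Hence $|\{Tf>\az\}|\ls\az^{-p}$ by \eqref{e-geo}.

Conversely, suppose that $T$ maps $\whp$ to $\wl$. By (i), $\|T\|_q<\fz$ for some $q$, and by \eqref{e-tail}, $T\psi$ tends to $0$ at infinity. Let $f:=\sum_{|k|\le J}2^k\psi^{B_k}$, where $|B_k|=2^{-kp}$. By \eqref{e-geo} with $G=\psi^*$, $\|f\|_\whp\ls1$, whatever $J$ and the centers are. Given $R$, place the centers so far apart that the balls $RB_k$ are disjoint and $Tf\ge2^k(T\psi)^{B_k}-1$ on $RB_k$. Then
$$\sum_{|k|\le J}2^{-kp}\big|\{x\in B(0,R):T\psi(x)>2^{1-k}\}\big|\ls|\{Tf>1\}|\ls1.$$
Letting $R,J\to\fz$ gives $T\psi\in L^p$, and (ii) applies.
\end{proof}

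\section{Boundedness of invariant operators on $\hv$}\label{s4}

Variable spaces are not invariant under translations or dilations, so the test function has to be moved to each ball.

\begin{thm}\label{t-var}
Let $p(\cdot)\in C^{\log}$, $p_+\le1$ and $p_-<1$, and let $Y\in\{\lv,\wlv\}$. Let $T$ be an invariant operator with $\|T\|_q<\fz$ for some $q\in(1,\fz]$. Then $T$ maps $\hv$ to $Y$ if and only if
\begin{equation}\label{e-test}
\|(T\psi)^B\|_Y\ls\|\chi_B\|_\lv\qquad\text{for all balls }B.
\end{equation}
\end{thm}

\begin{thm}\label{t-rad}
Let $p(\cdot)\in C^{\log}$ and $p_-<1$, and let $\psi$ be radial. Let $T$ be an invariant operator that commutes with orthogonal transformations and has $\|T\|_q<\fz$ for some $q\in(\max\{1,p_+\},\fz]$. Then
\begin{enumerate}
\item[{\rm(i)}] $T$ maps $\hv$ to $\lv$ if and only if $T\psi\in L^{p_-}$;
\item[{\rm(ii)}] $T$ maps $\hv$ to $\wlv$ if and only if $T\psi(x)\ls(1+|x|)^{-n/p_-}$.
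\end{enumerate}
\end{thm}

We use the local log-H\"older condition in the following form. For each fixed $A$,
\begin{equation}\label{e-log}
h^{p(x)}\sim h^{p(y)}\qquad\text{if }\ r\le1,\quad|x-y|\le14\sqrt r\quad\text{and}\quad1\le h\le Ar^{-A}.
\end{equation}

\begin{lem}\label{l-blow}
Let $p(\cdot)\in C^{\log}$ and $p_-<1$. If $T$ maps $\hv$ to $Y$, then \eqref{e-test} holds. If \eqref{e-test} holds, then $T\psi\in Y_0$.
\end{lem}

\begin{proof}
The first claim follows from $(\psi^B)^*\ls\cm_{p/2}\chi_B$. For the second, let $B=B(x_0,r)$ with $r\le1$, and $\lz:=r^{-n/p(x_0)}$. By \eqref{e-log}, $\lz^{p(x)}\sim r^{-n}$ on $B(x_0,\sqrt r)$. Hence $\|\lz(T\psi)^B\|_Y\ls1$. After a change of variables, this gives
$$\int_{|y|<r^{-1/2}}T\psi(y)^{p(x_0+ry)}dy\ls1\quad\text{or}\quad\sup_{\az>0}\int_{\{|y|<r^{-1/2},\ T\psi(y)>\az\}}\az^{p(x_0+ry)}dy\ls1$$
in the strong and the weak case, respectively. Let $r\to0$, then let $p(x_0)\to p_-$, and use Fatou's lemma.
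\end{proof}

\begin{proof}[Proof of Theorem \ref{t-var}]
By Lemma \ref{l-blow}, only the sufficiency remains, and we know that $T\psi\in Y_0$. By Section \ref{s3}, $F\in Y_0\cap L^1\cap L^\fz$. Dividing $T$ by a constant, we may assume that $F\le1$. Put $\epsilon:=\delta p/(2n)$.

{\bf Step 1: a modular.} Let $\vz(x,h):=h^{p_\fz}$ for $0\le h\le1$ and $\vz(x,h):=h^{p(x)}$ for $h>1$. With $w(x):=(e+|x|)^{-n-1}$,
\begin{equation}\label{e-mod}
\vz(x,h)\ls h^{p(x)}+w(x)\quad\text{and}\quad h^{p(x)}\ls\vz(x,h)+w(x).
\end{equation}
Indeed, both powers of $h$ are at most $w(x)$ if $h\le w(x)^{1/p}$, and they are comparable if $w(x)^{1/p}<h\le1$. Since $p_+\le1$, $\vz(x,h)/h$ is non-increasing in $h$. Thus $\vz(x,\cdot)$ is subadditive.

Let $f\in L^2$ with $\|f\|_\hv\le1$, and write the decomposition of Lemma \ref{l-atom} as $f=\sum_i\lz_ia_i$, with $a_i$ an atom on $B_i$. Put $\mu_i:=\int_{B_i}\vz(x,\lz_i)\,dx$. Then $\sum\mu_i\ls\int\vz(x,f^*)\,dx\ls1$. After multiplying $f$ by a small fixed constant, we have $\sum\mu_i\le\min\{1,|B(0,1)|\}$.

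In Steps 2 and 3 we fix one index and omit it. We write $r:=r_B$ and $u:=\lz F^B$. If $\lz\le1$, then $\mu=\lz^{p_\fz}|B|$. If $\lz>1$, then $r\le1$, $|B|\le1$ and $\lz\le|B|^{-1/p}$. In this case we put
$$\rho:=\sup_{7B}p(\cdot)\quad\text{and}\quad E:=\{x:p(x)>\rho\},$$
and \eqref{e-log} gives $\mu\sim\lz^\rho|B|$. In both cases, $\vz(x,\lz)\sim\mu/|B|$ on $7B$.

{\bf Step 2: use of the test.} We claim that
\begin{equation}\label{e-off}
\|u\chi_E\|_Y\ls\mu^{1/\rho}\qquad\text{if }\lz>1\text{ and }\rho\le1-\epsilon.
\end{equation}
By \eqref{e-test}, \eqref{e-peetre} and Lemma \ref{l-known}(i) and (ii), $\|W^{B'}\|_Y\ls\|\chi_{B'}\|_\lv$ for every ball $B'$. If $B'\subset7B$ and $|B'|\le1$, then $\|\chi_{B'}\|_\lv\le|B'|^{1/\rho}$. Apply Proposition \ref{p-far}(ii) and Lemma \ref{l-sum}(ii) with $s:=1-\epsilon/2$. We get
$$\|F^B\chi_E\|_Y^\rho\ls\sum_{j\ge0}2^{-j(1/s-1)\rho}\sum_{B'\in\mathcal B_j}|B'|+\sum_{j\ge1}2^{-j(n+d+1-n/p)\rho}|B|\ls|B|,$$
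which is \eqref{e-off}.

{\bf Step 3: one atom.} In the strong case, let $h:=u$ and $\omega:=1$. In the weak case, fix $\az>0$ and let $h:=\az$ and $\omega:=\min\{1,u/\az\}\chi_{\{u>\mu\az\}}$. We claim that
\begin{equation}\label{e-one}
\int\vz(x,h)\,\omega\,dx\ls\mu.
\end{equation}
In both cases $h\omega\le u$, and $h\le\lz/\mu$ wherever $\omega\ne0$. Moreover,
\begin{equation}\label{e-pow}
\int h^b\omega\,dx\ls\lz^b|B|\qquad\text{uniformly in }b\in[p,1].
\end{equation}
In the strong case this holds because $F^b\le F^p$. In the weak case it holds because $F\in\wl\cap L^1$, so that $\int\min\{1,\tau F\}\ls\min\{\tau^p,\tau\}\le\tau^b$.

If $\lz\le1$, then \eqref{e-one} follows from \eqref{e-pow} and $\vz(x,h)\le h^{p_\fz}+h$. Let $\lz>1$. Outside $E':=E\cap\{h>1\}$ we have $\vz(x,h)\le h^p+h^\rho$, and \eqref{e-pow} applies again. It remains to bound $\int_{E'}h^{p(x)}\omega\,dx$.

Suppose that $\rho\le1-\epsilon$, and put $c:=\mu^{1/\rho}\le\mu$. In the strong case, \eqref{e-off} gives
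$$\int_Eu^{p(x)}dx\le c^\rho\int_E(u/c)^{p(x)}dx\ls\mu.$$
In the weak case, the bound follows from \eqref{e-off} and Lemma \ref{l-sum}(i) with $s=1$.

Suppose that $\rho>1-\epsilon$. On $E'\cap\{\omega\ne0\}$ we have $1<h\le\lz/\mu\ls r^{-n-n/p}$. So, on the part of this set inside $B(x_B,7\sqrt r)$, \eqref{e-log} gives $h^{p(x)}\ls h^\rho$, and \eqref{e-pow} applies. On the remaining part, $h^{p(x)}\omega\le u$. By Proposition \ref{p-far}(iii) and the choice of $\epsilon$,
$$\int_{|x-x_B|\ge7\sqrt r}u\ls\lz|B|r^{\delta/2}\ls\mu\lz^\epsilon r^{\delta/2}\ls\mu.$$
This proves \eqref{e-one}.

{\bf Step 4: summation.} By Proposition \ref{p-far}(i), $Tf\ls v+\sum_iu_i$, where $v:=\sum_i\lz_i\chi_{4B_i}Ta_i$. By \eqref{e-near},
$$\int\vz(x,v)\,dx\le\sum_i\int_{4B_i}\vz(x,\lz_i)(1+Ta_i)\,dx\ls\sum_i\mu_i\le1.$$
In the strong case, \eqref{e-one} gives $\int\vz(x,\sum u_i)\,dx\ls1$. In the weak case, the terms with $u_i\le\mu_i\az$ add up to at most $\az$. So $\sum\omega_i\ge1$ on $\{\sum u_i>2\az\}$, and by \eqref{e-one} the integral of $\vz(x,\az)$ over this set is $\ls1$. In view of \eqref{e-mod}, $\|Tf\|_Y\ls1$ in both cases.
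\end{proof}

\begin{proof}[Proof of Theorem \ref{t-rad}]
The functions $W$ of Lemma \ref{l-rh} are now radial, so \eqref{e-ray} gives
\begin{equation}\label{e-rad}
Tg(x)\ls|x|^{-n/p}\big\|W\chi_{\{|x|\le|\cdot|\le2|x|\}}\big\|_{Y_0}.
\end{equation}
Taking $g=\psi$ and recalling \eqref{e-tail}, we see that the condition in (ii) is equivalent to $T\psi\in\wl$. The necessity thus follows from Lemma \ref{l-blow}.

Conversely, let $T\psi\in Y_0$. Put $\gamma_k:=2^{kn/p}\sup\{U(y):2^{k-1}\le|y|\le2^{k+2}\}$ for $k\ge2$, and $\gamma_k:=2^{kn/p}\|U\|_{L^\fz}$ for $k<2$. By \eqref{e-rad}, $(\gamma_k)$ lies in $\ell^p(\zz)$ in the strong case and in $\ell^\fz(\zz)$ in the weak case. If $k\ge2$ and $2^k\le|x|<2^{k+1}$, then \eqref{e-F} gives $F(x)\ls2^{-kn/p}\widetilde\gamma_k$, where
$$\widetilde\gamma_k:=\sum_{j\ge0}2^{-jn(1/p-1)}\gamma_{k+j}+\sum_{j\ge1}2^{-j(n+d+1-n/p)}\gamma_{k-j}.$$
The sequence $(\widetilde\gamma_k)$ lies in the same space as $(\gamma_k)$.

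Let $f=\sum\lz_ia_i$ be as in Lemma \ref{l-atom}, so that $\sum\lz_i^p\chi_{B_i}\ls(f^*)^p$. By Lemma \ref{l-known}(iv) and (ii), $\|\sum\lz_i\chi_{4B_i}Ta_i\|_\lv\ls\|f\|_\hv$. In the weak case, $F^{B_i}\ls(\cm\chi_{B_i})^{1/p}$, and Lemma \ref{l-known}(iii) completes the proof. In the strong case, Lemma \ref{l-known}(ii) gives
$$\Big\|\sum_i\lz_iF^{B_i}\Big\|_\lv^p\ls\sum_{k\ge2}\widetilde\gamma_k^p\,2^{-kn}\Big\|\sum_i\lz_i^p\chi_{2^{k+1}B_i}\Big\|_{L^{p(\cdot)/p}}\ls\|f\|_\hv^p.\qedhere$$
\end{proof}

\section{Maximal function characterizations with non-smooth kernels}\label{s5}

In the rest of the article, $p\in(0,1)$ and $\sigma:=n(1/p-1)$. We first determine the kernels for which the theorem of Fefferman and Stein \cite{fs} remains valid.

\begin{thm}\label{t-fs}
Let $K\in L^1\cap L^2$ and $\int K=1$. The following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $K^\triangledown\psi\in L^p$;
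\item[{\rm(ii)}] $\|f\|_{H^p}\sim\|K^\triangledown f\|_{L^p}\sim\|K^+f\|_{L^p}$ for all $f\in L^2$, infinite values included.
\end{enumerate}
If $K$ has compact support, they hold if and only if $K\in B^\sigma_{\fz,p}$.
\end{thm}

\begin{proof}
Clearly (ii) implies (i). Assume (i). Theorem \ref{t-const} with $q=\fz$ gives the upper bounds. For the lower bound, we use an absorption argument, as in \cite{fs}; the required smallness comes from \eqref{e-quant}.

For an invariant operator $S$, put $[S]:=\|S\psi\|_{L^p}+\|S\|_\fz$, and let $\Theta(h):=\min\{h^2,h^p\}$. We claim that
\begin{equation}\label{e-orl}
\int\Theta(Sf)\ls[S]^p\int\Theta(f^*)\qquad\text{if }[S]\le1.
\end{equation}
Split the series of Lemma \ref{l-atom} as $f=g_k+b_k$, where $g_k$ collects the levels up to $k$. Then $|g_k|\ls\min\{2^k,f^*\}$ and, by \eqref{e-quant}, $\int(Sb_k)^p\ls[S]^p\int_{\{f^*>2^k\}}(f^*)^p$. Hence
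$$|\{Sf>C[S]2^k\}|\ls2^{-kp}\int_{\{f^*>2^k\}}(f^*)^p.$$
Multiplying by $4^k$ and summing gives $\|S\|_2\ls[S]$, as in \cite{frs}. Now \eqref{e-orl} follows from $\Theta(Sf)\ls(Sg_0)^2+(Sb_0)^p$.

Fix a non-negative $\phi\in C_c^\fz(B(0,1))$ with $\int\phi=1$. For $\epsilon,\epsilon'\in(0,1)$ and $A:=2/\epsilon$, consider the invariant operators $S_1:=(\phi-\phi*K_\epsilon)^\triangledown$ and
$$S_2f(x):=\sup\{|K_t*f(y)-K_t*f(z)|:\ t>0,\ |y-x|<At,\ |z-y|<\epsilon't\}.$$
For $|y-x|<At$, we have $|K_t*f(y)|\le S_2f(x)+\inf_{B(y,\epsilon't)}K^+f$. Therefore
\begin{equation}\label{e-pt}
\phi^\triangledown f\le S_1f+K_A^\triangledown f\le S_1f+S_2f+C_{\epsilon,\epsilon'}\cm_{p/2}(K^+f).
\end{equation}

As $\epsilon\to0$, $\|S_1\|_\fz\le\|\phi-\phi*K_\epsilon\|_{L^1}\to0$. Choose $g\in\cs_0$ with $\psi=g*\psi$. The functions $(\phi_t*g)(\cdot+y)$, where $|y|<t$, form a bounded subset of $\cs$. Hence $S_1\psi\ls(1+|\cdot|)^{-N}+\Psi$ uniformly in $\epsilon$, where $\Psi$ is formed with $T=K^+$. This majorant is in $L^p$, so $[S_1]\to0$ by dominated convergence.

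For fixed $\epsilon$, $\|S_2\|_\fz\to0$ as $\epsilon'\to0$, by the continuity of translations in $L^1$. Also $S_2\psi\le2K_{A+1}^\triangledown\psi$, which is in $L^p$ by the change of aperture inequality \cite[Chapter II, \S2.5]{st93}. So $[S_2]\to0$.

The operator $\cm_{p/2}$ is bounded on $L^p$ and on $L^2$, so $\int\Theta(\cm_{p/2}h)\ls\int\Theta(|h|)$. By \eqref{e-max}, \eqref{e-pt} and \eqref{e-orl},
$$\int\Theta(f^*)\le C\big([S_1]^p+[S_2]^p\big)\int\Theta(f^*)+C_{\epsilon,\epsilon'}\int(K^+f)^p,$$
where $C$ does not depend on $\epsilon$ or $\epsilon'$. The left side is finite because $f\in L^2$. Choose $\epsilon$, and then $\epsilon'$, so that the first term on the right can be absorbed. Apply the result to $f/\az$, multiply by $\az^p$ and let $\az\to0$. This gives $\|f\|_{H^p}\ls\|K^+f\|_{L^p}$.

Finally, let $K$ have compact support, and take $\psi=\zeta$, as we may. For $j\ge0$, put
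$$\beta_j:=\sup_{2^j\le t<2^{j+1}}\|K*\zeta_{1/t}\|_{L^\fz}.$$
Since $K_t*\zeta=(K*\zeta_{1/t})_t$, we have $K^\triangledown\zeta\gtrsim2^{-jn}\beta_j$ on some ball of radius $2^j$. By decreasing rearrangement, $\sum_j(2^{j\sigma}\beta_j)^p\ls\int(K^\triangledown\zeta)^p$. Conversely, the compact support of $K$ gives
$$K^\triangledown\zeta\ls(1+|\cdot|)^{-N}+\sum_{j\ge0}2^{-jn}\beta_j\chi_{B(0,C2^j)}.$$
So (i) holds exactly when $(2^{j\sigma}\beta_j)\in\ell^p$, that is, when $K\in B^\sigma_{\fz,p}$.
\end{proof}

\section{Almost everywhere summability on $H^p$}\label{s6}

For $f\in H^p$, the Fourier transform is a continuous function with $|\wh f(\xi)|\ls\|f\|_{H^p}|\xi|^\sigma$ \cite{tw}. We call $K\in L^1$ a \emph{summability kernel for $H^p$} if $\int K=1$ and $\int|\wh K(\xi)||\xi|^\sigma d\xi<\fz$. The means
$$K_t*f(x):=\int\wh K(t\xi)\wh f(\xi)e^{2\pi ix\cdot\xi}\,d\xi$$
are then continuous in $x$ and in $f\in H^p$.

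\begin{thm}\label{t-ae}
Let $K$ be a summability kernel for $H^p$.
\begin{enumerate}
\item[{\rm(i)}] If $K^+\psi\in\wl$, then, for every $f\in H^p$, $\|K^+f\|_\wl\ls\|f\|_{H^p}$ and $\lim_{t\to0}K_t*f$ exists almost everywhere.
\item[{\rm(ii)}] If $K^+\psi\notin\wl$, then $\limsup_{t\to0}|K_t*f|=\fz$ almost everywhere for all $f$ in a dense $G_\delta$ subset of $H^p$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from Theorem \ref{t-const} with $q=\fz$, Fatou's lemma and the convergence on the dense subspace $\cs_0$.

For (ii), we use random translations, following Stein \cite{st61}. For $k\ge1$, let
$$D_k(f):=\Big\{x\in B(0,k):\sup_{t<1/k}|K_t*f(x)|\le k\Big\},\qquad O_k:=\{f\in H^p:|D_k(f)|<1/k\}.$$
If $f_i\to f$ in $H^p$, then $\limsup_iD_k(f_i)\subset D_k(f)$, so $O_k$ is open. If $f\in\bigcap_kO_k$, then almost every $x$ lies outside infinitely many $D_k(f)$, which gives the asserted divergence. By Baire's theorem, it suffices to approximate any $f\in\cs_0$ by elements of $O_k$.

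Fix $L>\max\{k+\|K\|_{L^1}\|f\|_{L^\fz},\,2k|B(0,k)|\}$, and let $A$ be large. Choose $\az>0$ and a compact set $E\subset\{K^+\psi>\az\}$ with $\az^p|E|>A$. By compactness, $\sup_{t<t_0}|K_t*\psi|>\az$ on $E$ for some $t_0$. Choose $r>0$ with $rt_0<1/k$ and $rE\subset B(0,1)$, and let $J:=\lceil L|B(0,k+1)|/|rE|\rceil$. Take independent random variables $x_i$ and $\omega_i$, uniformly distributed in $B(0,k+1)$ and in $[-1,1]$, and put
$$h:=\frac{L^2}\az\sum_{i=1}^J\omega_i\psi^{B(x_i,r)}.$$
Then $\|h\|_{H^p}^p\ls L^{2p}\az^{-p}Jr^n\le C_{k,L}/A$.

A given $x\in B(0,k)$ lies in some $x_i+rE$ except with probability at most $e^{-L}$. If it does, there is $t<1/k$, depending only on $x$ and $x_i$, for which the coefficient of $\omega_i$ in $K_t*h(x)$ has modulus greater than $L^2$. The conditional probability that $|K_t*h(x)|\le L$ is then at most $1/L$. Hence the expectation of $|D_k(f+h)|$ is at most $2|B(0,k)|/L<1/k$, and $f+h\in O_k$ for some outcome. Letting $A\to\fz$ completes the proof.
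\end{proof}

For the sphere, the next result is the theorem of \cite{stw}. Y.-C.~Kim \cite{ykim} proved it for convex surfaces of finite type, and treated general smooth surfaces above the critical order.

\begin{cor}
Let $\varrho\in C^\fz(\rn\setminus\{0\})$ be positive and homogeneous of some degree $b>0$. Let $\wh K:=(1-\varrho)_+^\gamma$, where $\gamma:=n/p-(n+1)/2$. Then $K^+$ maps $H^p$ to $\wl$, and $K_t*f$ converges almost everywhere as $t\to0$ for all $f\in H^p$.
\end{cor}

\begin{proof}
Split $\wh K=\sum_{j\ge0}m_j$ smoothly, with $m_j$ supported where $1-\varrho\sim2^{-j}$ and $|\xi|\sim1$ for $j\ge1$. The function $m_0$ is compactly supported and smooth off the origin, and near the origin $|\partial^\beta(m_0-1)|\ls|\xi|^{b-|\beta|}$. So its kernel is integrable and $\sup_t|m_0(tD)\psi|$ decreases rapidly.

For $j\ge1$, we use the usual decomposition into plates, which needs no curvature. It writes $2^{j\gamma}m_j$ as a sum of $O(2^{j(n-1)/2})$ normalized bumps, each adapted to a box of size $2^{-j}\times2^{-j/2}\times\dots\times2^{-j/2}$. The kernel of each bump is dominated by an $L^1$-normalized, rapidly decreasing function adapted to the dual box centered at the origin. Only $t\sim1$ contributes to $G_j:=\sup_t|m_j(tD)\psi|$, and the same majorants serve for all such $t$. Since $\gamma-(n-1)/2=\sigma$, we conclude that $K\in L^1$ and
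$$\int G_j(x)(1+2^{-j}|x|)^{\sigma+1}dx\ls2^{-j\sigma}.$$
Summing in $j$ gives $\int_{|x|>R}K^+\psi\ls R^{-\sigma}$ for $R>0$. Thus $|\{K^+\psi>\az\}|\ls R^n+R^{-\sigma}/\az$, and the choice $R=\az^{-p/n}$ shows that $K^+\psi\in\wl$.
\end{proof}

\section{Boundedness of homogeneous singular integrals}\label{s7}

We end with linear operators and Hardy space targets, the setting of \cite{liu} and \cite[Section 7]{yyyz}.

\begin{thm}\label{t-hom}
Let $m\in L^\fz$ be homogeneous of degree $0$.
\begin{enumerate}
\item[{\rm(i)}] For $p\in(0,1)$, $m(D)$ is bounded on $H^p$, or equivalently on $\whp$, if and only if $m(D)\psi\in L^p$. It maps $H^p$ to $\whp$ if and only if $m(D)\psi\in\wl$.
\item[{\rm(ii)}] For $p(\cdot)$ as in Theorem \ref{t-var}, $m(D)$ maps $\hv$ to $\hv$, respectively to $\whv$, if and only if $\|(m(D)\psi)^B\|_Y\ls\|\chi_B\|_\lv$ for all balls $B$, where $Y=\lv$, respectively $Y=\wlv$.
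\end{enumerate}
\end{thm}

\begin{proof}
Let $\phi\in\cs$ with $\int\phi=1$. The operator $Tf:=\phi^+(m(D)f)$ is invariant and bounded on $L^2$. By \eqref{e-max}, the bounds in question for $m(D)$ are equivalent to bounds for $T$ with target $Y$. Choose $g\in\cs_0$ with $\psi=g*\psi$. The functions $\phi_t*g$ are bounded in $\cs$, so Peetre's inequality gives
$$|m(D)\psi|\le T\psi\ls\cm_{p/2}(m(D)\psi).$$
It remains to apply Lemma \ref{l-known}(i) and Theorems \ref{t-const} and \ref{t-var}.
\end{proof}

\begin{rem}
\begin{enumerate}
\item[(i)] Let $k$ be the kernel of $m(D)$, for instance $k=\mathrm{p.v.}\,\Omega(x/|x|)|x|^{-n}$. Taking $\psi=\zeta$ and rescaling dyadic annuli, we find that $m(D)$ is bounded on $H^p$ exactly when
$$\sum_{j\ge0}2^{j\sigma p}\int_{1\le|x|<2}|\zeta_{2^{-j}}*k|^p<\fz.$$
This is the Besov condition $B^\sigma_{p,p}$ on $k$, localized away from the origin.

\item[(ii)] In the sufficiency proofs, the $L^q$ bound enters only through the estimate of $Ta$ on $4B$. So these proofs also apply to the supremum over any subfamily of $\mathfrak M$, provided that this smaller operator is bounded on $L^q$ and $T$ passes the test. In particular, any $m\in L^\fz$, homogeneous or not, is a multiplier of $H^p$ if $\sup_t|m(tD)\psi|\in L^p$, and maps $H^p$ to $\whp$ if this supremum is in $\wl$. For a convolutional Calder\'on--Zygmund operator of regularity $\delta_0\in(0,1]$, the supremum over all dilates and rotations is $\ls(1+|x|)^{-n-\delta_0}$. The proof of Theorem \ref{t-rad} then recovers the critical case $p_-=n/(n+\delta_0)$ of \cite[Theorem 7.4]{yyyz}.
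\end{enumerate}
\end{rem}

\begin{thebibliography}{99}\small

\bibitem{bs} A. Baernstein II and E. T. Sawyer, Embedding and multiplier theorems for $H^p(\mathbb R^n)$, Mem. Amer. Math. Soc. 53 (1985), no. 318.

\bibitem{ct} A. P. Calder\'on and A. Torchinsky, Parabolic maximal functions associated with a distribution. II, Adv. Math. 24 (1977), 101--171.

\bibitem{cghs} M. Christ, L. Grafakos, P. Honz\'ik and A. Seeger, Maximal functions associated with Fourier multipliers of Mikhlin--H\"ormander type, Math. Z. 249 (2005), 223--240.

\bibitem{cf} D. Cruz-Uribe and A. Fiorenza, Variable Lebesgue Spaces: Foundations and Harmonic Analysis, Birkh\"auser, Basel, 2013.

\bibitem{cw} D. Cruz-Uribe and L.-A. D. Wang, Variable Hardy spaces, Indiana Univ. Math. J. 63 (2014), 447--493.

\bibitem{daly} J. E. Daly, On the necessity of the H\"ormander condition for multipliers on $H^p(\mathbb R^n)$, Proc. Amer. Math. Soc. 88 (1983), 321--325.

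\bibitem{dp} J. E. Daly and K. Phillips, On the classification of homogeneous multipliers bounded on $H^1(\mathbb R^2)$, Proc. Amer. Math. Soc. 106 (1989), 685--696.

\bibitem{dps} M. Dymowski, M. Preisner and A. Sikora, Resolvent maximal operators and Hardy spaces on Euclidean spaces, arXiv:2612.24238.

\bibitem{frs} C. Fefferman, N. M. Rivi\`ere and Y. Sagher, Interpolation between $H^p$ spaces: the real method, Trans. Amer. Math. Soc. 191 (1974), 75--81.

\bibitem{fs} C. Fefferman and E. M. Stein, $H^p$ spaces of several variables, Acta Math. 129 (1972), 137--193.

\bibitem{fso} R. Fefferman and F. Soria, The space weak $H^1$, Studia Math. 85 (1986), 1--16.

\bibitem{fos} G. B. Folland and E. M. Stein, Hardy Spaces on Homogeneous Groups, Princeton Univ. Press, Princeton, 1982.

\bibitem{gs} G. Garrig\'os and A. Seeger, Characterizations of Hankel multipliers, Math. Ann. 342 (2008), 31--68.

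\bibitem{hns} Y. Heo, F. Nazarov and A. Seeger, Radial Fourier multipliers in high dimensions, Acta Math. 206 (2011), 55--92.

\bibitem{jkim} J. Kim, A characterization of maximal operators associated with radial Fourier multipliers, arXiv:1501.07669.

\bibitem{ykim} Y.-C. Kim, Weak type estimates of the maximal quasiradial Bochner--Riesz operator on certain Hardy spaces, arXiv:math/0307006.

\bibitem{liu} H. Liu, The weak $H^p$ spaces on homogeneous groups, in: Lecture Notes in Math. 1494, Springer, Berlin, 1991, 113--118.

\bibitem{ns} E. Nakai and Y. Sawano, Hardy spaces with variable exponents and generalized Campanato spaces, J. Funct. Anal. 262 (2012), 3665--3748.

\bibitem{pee} J. Peetre, On spaces of Triebel--Lizorkin type, Ark. Mat. 13 (1975), 123--130.

\bibitem{saw} Y. Sawano, Atomic decompositions of Hardy spaces with variable exponents and its application to bounded linear operators, Integral Equations Operator Theory 77 (2013), 123--148.

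\bibitem{st61} E. M. Stein, On limits of sequences of operators, Ann. of Math. (2) 74 (1961), 140--170.

\bibitem{st83} E. M. Stein, An $H^1$ function with nonsummable Fourier expansion, in: Lecture Notes in Math. 992, Springer, Berlin, 1983, 193--200.

\bibitem{st93} E. M. Stein, Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals, Princeton Univ. Press, Princeton, 1993.

\bibitem{stw} E. M. Stein, M. H. Taibleson and G. Weiss, Weak type estimates for maximal operators on certain $H^p$ classes, Rend. Circ. Mat. Palermo (2) 1981, suppl. 1, 81--97.

\bibitem{tw} M. H. Taibleson and G. Weiss, The molecular characterization of certain Hardy spaces, Ast\'erisque 77 (1980), 67--149.

\bibitem{tz} J. Tan and L. Zhang, Weak type estimates for Bochner--Riesz means on Hardy-type spaces associated with ball quasi-Banach function spaces, arXiv:2308.06460.

\bibitem{uw} A. Uchiyama and J. M. Wilson, Approximate identities and $H^1(\mathbb R)$, Proc. Amer. Math. Soc. 88 (1983), 53--58.

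\bibitem{weiss} G. Weiss, Some problems in the theory of Hardy spaces, in: Proc. Sympos. Pure Math. 35, Part 1, Amer. Math. Soc., Providence, 1979, 189--200.

\bibitem{yyyz} X. Yan, D. Yang, W. Yuan and C. Zhuo, Variable weak Hardy spaces and their applications, J. Funct. Anal. 271 (2016), 2822--2887.

\bibitem{zyy} C. Zhuo, D. Yang and W. Yuan, Interpolation between $H^{p(\cdot)}(\mathbb R^n)$ and $L^\infty(\mathbb R^n)$: real method, arXiv:1703.05527.

\end{thebibliography}

\end{document}
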